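\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prop}[mydef]{Proposition}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{rem}[mydef]{Remark}
\newtheorem{problem}[mydef]{Problem}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Sym}{Sym}

\title{Oligomorphic Jordan groups and limits of Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the automorphism group of an $\omega$-categorical structure never preserves a `limit of Steiner systems', and that an oligomorphic group which preserves such a limit already preserves a Steiner system. Thus one of the three limit cases in the structure theorem for infinite primitive Jordan groups disappears for oligomorphic groups; the other two are known to occur. The proof recovers from the group a semilinear order whose vertices are labelled by Steiner systems, and shows that a bound on the size of definable closures makes this tree too rigid for a Jordan group.
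\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a set $X$. A subset $Y$ with more than one element is a {\em Jordan set} if the elements of $G$ which fix everything outside $Y$ act transitively on $Y$. If $G$ has a Jordan set which is not explained by multiple transitivity alone, it is a {\em Jordan group}. Familiar infinite examples are the projective and affine groups, and the automorphism groups of the rational order and of the treelike structures of \cite{AN}. Adeleke and Macpherson showed that there are few other sources.

\begin{thm}[\cite{AM}]\label{class}
If a primitive Jordan group on an infinite set is not highly transitive, then it preserves one of the following.
\begin{enumerate}[(i)]
\item A Steiner system.
\item A linear or circular order, a linear betweenness relation, or a separation relation.
\item A semilinear order, a general betweenness relation, a $C$-relation, or a $D$-relation.
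\item A limit of general betweenness relations, or a limit of $D$-relations.
\item A limit of Steiner systems.
\end{enumerate}
\end{thm}

The three kinds of limit are defined by means of chains of subsets, rather than by invariant relations, and they are the least understood part of the list. All three occur. Limits of Steiner systems were constructed by Adeleke \cite{Ad1} and, with arbitrarily high degree of transitivity, by Johnson \cite{Jo}. The limits in (iv) were constructed by Adeleke \cite{Ad2}.

A group is {\em oligomorphic} if it has finitely many orbits on $k$-tuples for every $k$. The closed oligomorphic groups of countably infinite degree are the automorphism groups of $\omega$-categorical structures. The problem of classifying the oligomorphic primitive Jordan groups was posed in \cite{AM}, and its first step is to decide which of the limits can arise. Bhattacharjee and Macpherson \cite{BM} found an $\omega$-categorical limit of betweenness relations, and Almazaydeh and Macpherson \cite{AlM} found an $\omega$-categorical limit of $D$-relations. These examples are studied further in \cite{ABM} and \cite{BWT}. To our knowledge, case (v) has remained open. We settle it here, and the answer is the opposite one.

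\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item The automorphism group of an $\omega$-categorical structure does not preserve a limit of Steiner systems.
\item Let $G$ preserve a limit of Steiner systems on $X$, and be $n$-transitive but not $(n+1)$-transitive. If $G$ has finitely many orbits on $X^{n+21}$, then $G$ preserves a Steiner $n$-system on $X$.
\end{enumerate}
\end{thm}

In (ii) the group need not be closed, and $X$ need not be countable.

\begin{cor}\label{cor}
An oligomorphic primitive Jordan group of infinite degree is highly transitive or preserves a structure of one of the types (i)--(iv) of Theorem~\ref{class}. If it is $4$-transitive, then it is highly transitive or preserves a Steiner system.
\end{cor}

The approach comes from \cite{AlM} and its predecessor \cite{BM}. There a limit is presented as a {\em tree of structures}: an invariant semilinear order of subsets of $X$, each carrying a structure whose parts index the cones above it. Oligomorphicity is proved in \cite[Section 3.3]{AlM} by bounding the closure of a finite set. The bound holds because a point is lost at each step up the tree.

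We run this argument backwards. The group yields a tree of Steiner systems, in which $N+1$ points of one system can encode any $N$ points inside one of its blocks. So here too one point is lost at each step. If closures are bounded, then this loss must be unavoidable for a set whose closure is as large as possible. That forces so many incidences that a whole block is determined, point by point, by four points and a small piece of another block. The Jordan property then provides an element of $G$ which is incompatible with such rigidity.

Section~\ref{defs} contains the definitions. In Section~\ref{trees} we attach a closure operator to a limit of Steiner systems, and show that a failure of the exchange law produces a `tree of planes'. Section~\ref{analysis}, the core of the paper, shows that the group of a tree of planes has infinitely many orbits on $24$-tuples. Theorem~\ref{main} is deduced in Section~\ref{proof}, and Section~\ref{questions} lists some questions. Theorem~\ref{class} is used only for Corollary~\ref{cor}; otherwise the proofs are self-contained.

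We end with some remarks on related work. Theorem~\ref{class} is a standard tool for finding the closed supergroups of a Jordan group. In such applications case (v) has had to be excluded by an argument special to the group in hand; see \cite{ABM,BoM,KS}. The closest to ours in form is that of Kaplan and Simon \cite{KS}, who show, for suitable supergroups of an affine group, that an invariant limit gives rise to an invariant Steiner system. For supergroups of an oligomorphic group no such argument is now needed. The alternative in Section~\ref{trees} between exchange and an invariant linear preorder is the permutation group form of the dichotomy of Pillay and Tanovi\'c \cite{PT} for regular types. The use of a set with largest closure is adapted from the folklore proof that an $\omega$-categorical structure has no definable pairing function, and Proposition~\ref{rigid} is modelled on the theory of internality and binding groups.

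\section{Definitions}\label{defs}

Groups act on the right. For a $G$-space $X$ and $A\subseteq X$, we write $G_{(A)}$ and $G_{\{A\}}$ for the pointwise and setwise stabilisers of $A$. The {\em definable closure} $\dcl(A)$ is the set of points fixed by $G_{(A)}$. Clearly $\dcl(A^g)=\dcl(A)^g$, and $B\subseteq\dcl(A)$ implies $\dcl(B)\subseteq\dcl(A)$.

\begin{lem}\label{bounded}
If $G$ has $t<\infty$ orbits on $X^{k+1}$, then $|\dcl(A)|\leq t$ whenever $1\leq|A|\leq k$.
\end{lem}

\begin{proof}
List $A$ as a $k$-tuple $\bar a$, with repetitions if necessary. The tuples $(\bar a,p)$ with $p\in\dcl(A)$ lie in different orbits.
\end{proof}

A {\em Steiner $k$-system} on $X$ is a family of subsets, the {\em blocks}, of equal (possibly infinite) size, such that each $k$-subset of $X$ is contained in exactly one block. We always require that there are at least two blocks and that blocks have more than $k$ points. The next definition is \cite[Definition 2.1.10]{AM}, with the bound $n\geq 3$ as in \cite{BoM}.

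\begin{mydef}\label{limit}\rm
Let $G$ be $n$-transitive but not $(n+1)$-transitive on $X$, where $n\geq3$. Then $G$ {\em preserves a limit of Steiner systems} if there is an increasing chain $(X_j:j\in J)$ of subsets of $X$, indexed by a linear order with no greatest element, with the following properties.
\begin{enumerate}[(L1)]
\item The union of the $X_j$ is $X$.
\item Each $X_j$ carries a Steiner $(n-1)$-system invariant under $G_{\{X_j\}}$, and this group is $(n-1)$-transitive on $X_j$.
\item For $i<j$, some block of $X_j$ contains $X_i$.
\item For each $g\in G$ and all sufficiently large $i\in J$, there is $j\in J$ such that $g$ maps $X_i$ onto $X_j$, taking blocks to blocks.
\item Each $X\setminus X_j$ is a Jordan set.
\end{enumerate}
\end{mydef}

By (L3) the chain is strictly increasing, so no $X_j$ is equal to $X$.

\section{Trees of Steiner systems}\label{trees}

\subsection{Jordan closures}

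We first replace the chain $(X_j)$ by an invariant object.

\begin{mydef}\rm
A {\em Jordan closure} on a $G$-space $X$ assigns to each finite $A\subseteq X$ a set $\cl(A)\subseteq X$, in such a way that
\begin{enumerate}[(J1)]
\item $A\subseteq \cl(A)$, and $\cl(B)\subseteq\cl(A)$ for every finite $B\subseteq\cl(A)$;
\item $\cl(A^g)=\cl(A)^g$ for all $g\in G$;
\item $\cl(A)\neq X$, and $G_{(\cl(A))}$ is transitive on $X\setminus\cl(A)$.
\end{enumerate}
\end{mydef}

We write $\cl(A,b)$ for $\cl(A\cup\{b\})$, and so on. The set $Z=X\setminus\cl(A)$ is infinite, since otherwise $\cl(A\cup Z)=X$. As $Z$ is an orbit of $G_{(A)}$, it follows that
\begin{equation}\label{dclcl}
\dcl(A)\subseteq\cl(A).
\end{equation}

\begin{lem}\label{closure}
In the situation of Definition~\ref{limit}, there is a Jordan closure on $X$ such that
\begin{enumerate}[(i)]
\item $\cl(A)\subseteq X_j$ whenever $A\subseteq X_j$;
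\item $\cl(A)=A$ if $|A|<n$, and $\cl(A)\neq A$ if $|A|=n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal X=\{X_j^g:j\in J,\ g\in G\}$. For finite $A$, let $\cl(A)$ be the intersection of those members of $\mathcal X$ which contain $A$. There are such members by (L1), so $\cl(A)\neq X$. Conditions (J1), (J2) and (i) are clear.

By (L4), every member of $\mathcal X$ is contained in some $X_j$. Hence no two members of $\mathcal X$ cover $X$. Let $y,z\notin\cl(A)$. Choose $Y,Z\in\mathcal X$ containing $A$, with $y\notin Y$ and $z\notin Z$, and choose $w\notin Y\cup Z$. By (L5), an element of $G_{(Y)}$ takes $y$ to $w$, and an element of $G_{(Z)}$ takes $w$ to $z$. Both fix $\cl(A)$ pointwise, so (J3) holds.

If $|A|<n$, then $G_{(A)}$ is transitive on $X\setminus A$ and preserves the proper subset $\cl(A)$, so $\cl(A)=A$. If $\cl(A)=A$ for an $n$-set $A$, then (J3) makes $G$ $(n+1)$-transitive, which it is not.
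\end{proof}

Given a Jordan closure, call $(a_1,\dots,a_k)$ {\em generic} if $a_i\notin\cl(a_1,\dots,a_{i-1})$ for each $i$. By (J3), every generic sequence can be lengthened, and induction on $k$ shows that $G$ is transitive on the generic sequences of length $k$. We say that $\cl$ is {\em $k$-symmetric} if every rearrangement of a generic sequence of length $k$ is generic. This implies $l$-symmetry for all $l\leq k$.

We say that {\em exchange holds over $A$} if, for all $b$ and $c$,
\[
b\in\cl(A,c)\setminus\cl(A)\ \Longrightarrow\ c\in\cl(A,b).
\]

\begin{lem}\label{exchange}
If $\cl$ is $k$-symmetric, then exchange holds over every generic sequence of length at most $k-2$. If $\cl$ is $k$-symmetric for all $k$, then exchange holds over every finite set.
\end{lem}

\begin{proof}
Let $\bar a$ be generic of length at most $k-2$. If $b\notin\cl(\bar a)$ and $c\notin\cl(\bar a,b)$, then $(\bar a,b,c)$ is generic. Hence so is $(\bar a,c,b)$, that is, $b\notin\cl(\bar a,c)$. For the second statement, note that a maximal generic sequence of elements of a finite set $A$ has the same closure as $A$.
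\end{proof}

\subsection{Trees of planes}

\begin{mydef}\rm
A {\em tree of planes} is a $G$-space with a Jordan closure such that
\begin{enumerate}[(P1)]
\item $\cl(\emptyset)=\emptyset$, and $\cl(a)=\{a\}$ for all $a$;
\item if $c\in\cl(a,b)$ and $c\neq a$, then $b\in\cl(a,c)$;
\item if $(a,b,y,z)$ is generic, then $y\in\cl(a,b,z)$.
\end{enumerate}
The closure of two distinct points is a {\em thread}, and the closure of a generic triple is a {\em plane}.
\end{mydef}

The group is transitive on threads and on planes. Little is lost by thinking of threads as $2$-sets, but Theorem~\ref{main}(i) needs the general case.

\begin{lem}\label{chain}
Let $a,b$ be distinct points of a tree of planes.
\begin{enumerate}[(i)]
\item Any two distinct points of $\cl(a,b)$ have closure $\cl(a,b)$. In particular, no thread contains a plane.
\item If $A$ is finite, $a,b\in A$ and $A\not\subseteq\cl(a,b)$, then $\cl(A)=\cl(a,b,c)$ for some $c\in A$. The planes containing $a$ and $b$ are exactly the sets $\cl(a,b,c)$ with $c\notin\cl(a,b)$.
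\item These planes form a dense chain under inclusion, with no greatest or least member.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $c,d\in\cl(a,b)$ be distinct, with $c\neq a$ say. Two applications of (P2) give $\cl(a,b)=\cl(a,c)=\cl(c,d)$.

(ii) By (P3), the sets $\cl(a,b,c)$ with $c\notin\cl(a,b)$ form a chain. The largest of them with $c\in A$ contains $A$, so it equals $\cl(A)$. If $P$ is a plane containing $a$ and $b$, apply this to the set $A$ consisting of $a$, $b$ and three generators of $P$; this is allowed by (i).

(iii) Let $P$ be a member of the chain. If $z\notin P$ then $\cl(a,b,z)\supsetneq P$, so there is no greatest member. By (J3), the stabiliser of $a$ and $b$ is transitive on the chain, so there is no least member either. Also by (J3), $G_{(P)}$ is transitive on the planes properly containing $P$. Some of these do not immediately succeed $P$ in the chain, so none does.
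\end{proof}

Let $Q$ be a plane and let $a,b\in Q$ be distinct. The {\em line} $(ab)_Q$ is the union of all planes $P$ with $a,b\in P\subsetneq Q$. It is infinite and contains $\cl(a,b)$. By Lemma~\ref{chain}(ii), for $c\in Q$ we have
\begin{equation}\label{offline}
c\notin (ab)_Q\iff \cl(a,b,c)=Q,
\end{equation}
and there is such a point $c$.

\begin{lem}\label{steiner}
Any two distinct points of a plane $Q$ lie on exactly one line of $Q$.
\end{lem}

\begin{proof}
Let $c,d\in(ab)_Q$ be distinct. Some plane $P_0\subsetneq Q$ contains $a,b,c,d$. By Lemma~\ref{chain}(iii), each of $(ab)_Q$ and $(cd)_Q$ is the union of the planes $P$ with $P_0\subseteq P\subsetneq Q$. So these lines are equal.
\end{proof}

We now have the analogue of the structure tree of \cite{AlM}. The planes, under reverse inclusion, form a lower semilinear order. Each vertex $Q$ is labelled by a Steiner $2$-system, and the cones at $Q$ correspond to its lines. We shall repeatedly use the following consequence of Lemma~\ref{steiner}.

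\begin{lem}\label{meet}
Suppose that $\dcl(A)$ contains a finite set with closure the plane $Q$. If two distinct lines of $Q$ meet in $p$, and each has two points in $\dcl(A)$, then $p\in\dcl(A)$.
\end{lem}

\begin{proof}
The group $G_{(A)}$ preserves $Q$, hence each of the two lines, and hence their only common point.
\end{proof}

\subsection{Localisation}

\begin{lem}\label{local}
Let $\cl$ be a Jordan closure on the $G$-space $X$ which is $r$-symmetric but not $(r+1)$-symmetric, where $r\geq3$. Let $C$ be a generic sequence of length $r-3$. Then $G_{(C)}$ acts on a quotient $\Omega$ of $X\setminus\cl(C)$, and this action carries a tree of planes.
\end{lem}

\begin{proof}
Rearranging the first $r$ entries of a generic sequence of length $r+1$ leaves it generic. Suppose that interchanging the last two entries of some such sequence also left it generic. By transitivity this would be true of all such sequences, and $\cl$ would be $(r+1)$-symmetric. So no such interchange preserves genericity. That is,
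\begin{equation}\label{asym}
y\in\cl(\bar d,z)\quad\mbox{whenever $(\bar d,y,z)$ is generic of length $r+1$.}
\end{equation}

For $y\notin\cl(C)$ put $[y]=\cl(C,y)\setminus\cl(C)$. Exchange holds over $C$ by Lemma~\ref{exchange}, so these sets partition $X\setminus\cl(C)$. Let $\Omega$ be the set of parts, and define
\[
\cl^*([y_1],\dots,[y_m])=\{[z]:z\in\cl(C,y_1,\dots,y_m)\setminus\cl(C)\}.
\]
This does not depend on the representatives $y_i$. The set $\cl(C,y_1,\dots,y_m)$ contains each part that it meets, so (J1)--(J3) for $\cl^*$ and $G_{(C)}$ follow from the same conditions for $\cl$ and $G$. Condition (P1) is immediate. Condition (P2) is exchange over the generic sequence $(C,a)$ of length $r-2$, and (P3) is \eqref{asym} with $\bar d=(C,a,b)$.
\end{proof}

\section{Analysing a tree of planes}\label{analysis}

In this section we prove the following.

\begin{thm}\label{noplanes}
If the $G$-space $X$ carries a tree of planes, then $G$ has infinitely many orbits on $X^{24}$.
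\end{thm}

Throughout the section we suppose, for a contradiction, that $G$ has finitely many orbits on $X^{24}$. By Lemma~\ref{bounded}, there is a finite bound on $|\dcl(A)|$ for $1\leq|A|\leq23$.

\subsection{An extremal set}

Among all subsets of $X$ of size $11$, choose $S$ with $|\dcl(S)|$ as large as possible, and put $P=\cl(S)$.

\begin{lem}\label{extremal}
If $|S'|=11$ and $S\subseteq\dcl(S')$, then $S'\subseteq P$.
\end{lem}

\begin{proof}
We have $\dcl(S)\subseteq\dcl(S')$, and the choice of $S$ forces equality. So $S'\subseteq\dcl(S)\subseteq P$ by \eqref{dclcl}.
\end{proof}

By Lemma~\ref{chain}, $P$ is a thread or a plane, and there is a $3$-set $R\subseteq S$ with $\cl(R)=P$. Put $T=S\setminus R$, so that $|T|=8$. Fix distinct $a,b\in R$ and a point $x\notin P$, and put
\[
Q=\cl(a,b,x),\qquad L=(ab)_Q,\qquad \ell_u=(xu)_Q\quad(u\in P).
\]
By Lemma~\ref{chain}, $Q$ is a plane properly containing $P$; it is the least plane containing $P\cup\{x\}$. We have $P\subseteq L$, and $x\notin L$ by \eqref{offline}. Thus $\ell_u\cap L=\{u\}$, and $\ell_u\cap\ell_v=\{x\}$ for $u\neq v$.

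Put $\ell_u^\circ=\ell_u\setminus\{x,u\}$, and for each $u\in T$ choose a point $y_u\in\ell_u^\circ$. Since $y_u\notin L$, \eqref{offline} gives $\cl(R,y_u)=Q$. So Lemma~\ref{meet} applies to $Q$ and any set $A$ containing $R$ and one of the $y_u$. All lines below are lines of $Q$, and we drop the subscript.

Let $E=\{v,w\}$ be a $2$-subset of $T$. Call $u\in T\setminus E$ {\em exceptional for $E$} if
\[
u\in\dcl(R\cup\{y_v,y_w,y\})\quad\mbox{for some }y\in\ell_u^\circ.
\]

\begin{lem}\label{one}
At most one point is exceptional for $E$.
\end{lem}

\begin{proof}
Suppose that $u$ and $u'$ are distinct and exceptional, as witnessed by $y\in\ell_u^\circ$ and $y'\in\ell_{u'}^\circ$. Put
\[
S'=(S\setminus\{v,w,u,u'\})\cup\{y_v,y_w,y,y'\}.
\]
Then $|S'|=11$ and $R\subseteq S'$, so $u,u'\in\dcl(S')$. The lines $(yu)=\ell_u$ and $(y'u')=\ell_{u'}$ meet in $x$, so $x\in\dcl(S')$ by Lemma~\ref{meet}. The lines $(xy_v)$ and $(ab)$ meet in $v$, so $v\in\dcl(S')$, and likewise $w\in\dcl(S')$. Thus $S\subseteq\dcl(S')$. But $y_v\notin P$, contrary to Lemma~\ref{extremal}.
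\end{proof}

\begin{lem}\label{coord}
Suppose that $u\in T\setminus E$ is not exceptional for $E=\{v,w\}$. Then for each $y\in\ell_u$ there is $F\subseteq P$ with $|F|\leq3$ such that
\[
y\in\dcl(R\cup\{y_v,y_w,v,w,u\}\cup F).
\]
\end{lem}

\begin{proof}
Write $A_F=R\cup\{y_v,y_w,v,w,u\}\cup F$. The lines $(y_vv)$ and $(y_ww)$ meet in $x$, so $x\in\dcl(A_\emptyset)$. We may therefore assume that $y\in\ell_u^\circ$.

As $u$ is not exceptional, some $k\in G$ fixes $R\cup\{y_v,y_w,y\}$ pointwise and moves $u$. This element preserves $P=\cl(R)$ and $Q=\cl(R,y_v)$, and so permutes the lines of $Q$. Put $F=\{v^k,w^k,u^k\}\subseteq P$.

The lines $\ell_v^k=(y_v\,v^k)$ and $\ell_w^k=(y_w\,w^k)$ are distinct and meet in $x^k$. So $x^k\in\dcl(A_F)$. The lines $\ell_u=(x\,u)$ and $\ell_u^k=(x^k\,u^k)$ both contain $y$. They are distinct, because $u^k$ lies in $L\setminus\{u\}$ and so not in $\ell_u$. Hence $y\in\dcl(A_F)$ by Lemma~\ref{meet}.
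\end{proof}

\subsection{Rigidity of lines}

We next find four lines through $x$ which are determined over $P$ by points lying on those same lines.

\begin{lem}\label{four}
There is a $4$-set $U\subseteq T$ such that, with $B=\{y_u:u\in U\}$, every point of $\bigcup_{u\in U}\ell_u$ lies in $\dcl(B\cup U\cup R\cup F)$ for some $F\subseteq P$ with $|F|\leq 3$.
\end{lem}

\begin{proof}
Partition $T$ into four pairs $E_1,\dots,E_4$. By Lemma~\ref{one}, for each $i$ there is at most one $j$ such that $E_j$ contains a point exceptional for $E_i$. There are six $2$-subsets of $\{1,2,3,4\}$, so for one of them, say $\{i,j\}$, neither of $E_i,E_j$ contains a point exceptional for the other. Take $U=E_i\cup E_j$ and apply Lemma~\ref{coord} to $E_i$ and to $E_j$.
\end{proof}

\begin{prop}\label{rigid}
Let $P'$ be an image of $P$ under $G$, let $u'\in P'$ and $x'\notin P'$, and let $Q'$ be the least plane containing $P'\cup\{x'\}$. If $g\in G$ fixes $P'\cup\{x'\}$ pointwise, then some positive power of $g$ fixes the line $(x'u')_{Q'}$ pointwise.
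\end{prop}

\begin{proof}
By Lemma~\ref{chain}, $P'$ is the closure of a generic sequence beginning with $u'$. Its length is $2$ if $P$ is a thread and $3$ if $P$ is a plane, and it remains generic when $x'$ is appended. So $G$ is transitive on the triples $(P',u',x')$. After conjugation we may assume that $P'=P$, $x'=x$ and $u'\in U$, with $U$ and $B$ as in Lemma~\ref{four}.

Now $g$ preserves $Q$ and each line $\ell_u$, so the four points of $B^g$ lie in $\bigcup_{u\in U}\ell_u$. By Lemma~\ref{four} there is $F\subseteq P$ with $|F|\leq12$ such that
\[
B^g\subseteq\dcl(A),\qquad\mbox{where }A=B\cup U\cup R\cup F.
\]
Since $|A|\leq4+4+3+12=23$, the set $\dcl(A)$ is finite. As $g$ fixes $U\cup R\cup F$ pointwise, $A^g\subseteq\dcl(A)$, and therefore
\[
\dcl(A)^g=\dcl(A^g)\subseteq\dcl(A).
\]
So $g$ permutes the finite set $\dcl(A)$, and some positive power of $g$ fixes $B$ pointwise. That power also fixes $P$ pointwise, so by Lemma~\ref{four} it fixes every point of $\ell_{u'}$.
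\end{proof}

\begin{proof}[Proof of Theorem~\ref{noplanes}]
We first use the Jordan property to find an element which fixes $P\cup\{x\}$ pointwise and has an infinite orbit on $L$. By Lemma~\ref{chain}(iii) there are planes $P_1,P_2$ with
\[
P\subsetneq P_1\subsetneq P_2\subsetneq Q.
\]
Write $P_i=\cl(a,b,z_i)$. Then $z_1,z_2\in L\setminus P$ and $x\notin P_2$. By (J3) there is $g_1\in G_{(P)}$ with $z_1^{g_1}=z_2$, and so $P_1^{g_1}=P_2$. As $x\notin P_1$, we have $x^{g_1}\notin P_2$. By (J3) again there is $g_2\in G_{(P_2)}$ taking $x^{g_1}$ to $x$.

The product $g=g_1g_2$ fixes $P\cup\{x\}$ pointwise and satisfies $P_1^g\supsetneq P_1$. Hence $P_1^{g^m}\supsetneq P_1$ for all $m\geq1$. Since $g$ fixes $a$ and $b$, no positive power of $g$ fixes $z_1$.

On the other hand, by Proposition~\ref{rigid}, some positive power $h$ of $g$ fixes $\ell_a$ pointwise. We now reverse the roles of $\ell_a$ and $L$. If $P$ is a thread, let $P'=\cl(x,a)$. Otherwise let $P'$ be a plane with $x,a\in P'\subsetneq Q$. In both cases $P'$ is an image of $P$, and $x,a\in P'\subseteq\ell_a$. We have $b\notin P'$, and the least plane containing $P'\cup\{b\}$ is $\cl(x,a,b)=Q$.

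The element $h$ fixes $P'\cup\{b\}$ pointwise. By Proposition~\ref{rigid}, with $u'=a$ and $x'=b$, some positive power of $h$ fixes $(ba)_Q=L$ pointwise. This is a positive power of $g$ which fixes $z_1$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Exchange}

\begin{prop}\label{step}
Let $\cl$ be an $r$-symmetric Jordan closure on the $G$-space $X$, where $r\geq3$. If $G$ has finitely many orbits on $X^{r+21}$, then $\cl$ is $(r+1)$-symmetric.
\end{prop}

\begin{proof}
If not, take $C$ and $\Omega$ as in Lemma~\ref{local}. Since $C$ has length $r-3$, the group $G_{(C)}$ has finitely many orbits on $X^{24}$, and hence on $\Omega^{24}$. This contradicts Theorem~\ref{noplanes}.
\end{proof}

Induction on $r$ and Lemma~\ref{exchange} now give a general statement about oligomorphic groups.

\begin{thm}\label{pregeom}
If $G$ is oligomorphic on $X$, then every $3$-symmetric Jordan closure on $X$ satisfies exchange over every finite set.
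\end{thm}

\subsection{Limits of Steiner systems}

Let $G$, $n$ and $(X_j:j\in J)$ be as in Definition~\ref{limit}, and let $\cl$ be given by Lemma~\ref{closure}. The generic sequences of length $n$ are just the sequences of $n$ distinct points. So $\cl$ is $n$-symmetric, and in particular $3$-symmetric.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Proposition~\ref{step}, $\cl$ is $(n+1)$-symmetric. So exchange holds over every $(n-1)$-set, by Lemma~\ref{exchange}.

Let $A$ and $B$ be distinct $n$-sets with $B\subseteq\cl(A)$. Pick $b\in B\setminus A$ and $c\in A\setminus B$. The set $A\setminus\{c\}$ is its own closure, so exchange over it shows that replacing $c$ by $b$ does not change $\cl(A)$. Repeating this, we find that $\cl(B)=\cl(A)$.

Thus each $n$-set lies in exactly one of the sets $\cl(A)$ with $|A|=n$. These sets are permuted transitively by $G$. They have more than $n$ points by Lemma~\ref{closure}(ii), and none is equal to $X$. They therefore form a $G$-invariant Steiner $n$-system.
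\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Suppose now that $G$ is the automorphism group of an $\omega$-categorical structure on $X=\{x_0,x_1,\dots\}$. Then $G$ is closed in $\Sym(X)$, and is oligomorphic by the Ryll-Nardzewski Theorem. By Theorem~\ref{pregeom}, exchange holds over every finite set. We shall use this to construct $g\in G$ violating (L4).

We build an increasing sequence of finite partial maps, each the restriction of an element of $G$, starting from the empty map. At stage $m$, first extend the current map to a map $f:F\to F'$ of the same kind with $x_m\in F\cap F'$. Choose $i_m\in J$ so large that $F$ is contained in some $X_j$ with $j<i_m$. Then $\cl(F)\subsetneq X_{i_m}$. Pick
\[
p\in X_{i_m}\setminus\cl(F),\qquad q\notin X_{i_m},
\]
so that $q\notin\cl(F,p)$. Next pick $q'\notin\cl(F')$, then $j_m\in J$ with $F'\cup\{q'\}\subseteq X_{j_m}$, and finally $p'\notin X_{j_m}$. Then $p'\notin\cl(F',q')$, so exchange gives $q'\notin\cl(F',p')$.

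Take an element of $G$ extending $f$. By (J3) we can multiply it by an element of $G_{(F')}$ so that it takes $p$ to $p'$. The image of $q$ then lies outside $\cl(F',p')$, so we can multiply by an element of $G_{(F'\cup\{p'\})}$ so that $q$ goes to $q'$. Extend $f$ by $p\mapsto p'$ and $q\mapsto q'$. This completes stage $m$.

The union of the partial maps is a permutation $g$ of $X$, and $g\in G$ since $G$ is closed. With the points chosen at stage $m$, the set $X_{i_m}^g$ contains $p'$ but not $q'$, while $X_{j_m}$ contains $q'$ but not $p'$. So $X_{i_m}^g$ is not a member of the chain. Finally, the indices $i_m$ are cofinal in $J$, because each $X_j$ omits some $x_m$, and $x_m\in X_{i_m}$. This contradicts (L4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main}(ii), an oligomorphic group in case (v) of Theorem~\ref{class} is also in case (i). This proves the first statement. A group in case (ii) or (iii) preserves a non-trivial relation on tuples of at most four distinct points, so is not $4$-transitive. In case (iv), part of the definition \cite[Definition 2.1.9]{AM} is that each point stabiliser preserves a $C$-relation on the remaining points, so again the group is not $4$-transitive.
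\end{proof}

\section{Further Questions}\label{questions}

Corollary~\ref{cor} reduces the study of $4$-transitive oligomorphic Jordan groups to that of Steiner systems. Our argument says nothing about Steiner systems which are not nested inside one another, and we have not been able to decide the following.

\begin{problem}\rm
Is there an oligomorphic Jordan group of infinite degree which is $4$-transitive but not highly transitive?
\end{problem}

Theorem~\ref{pregeom} produces a homogeneous pregeometry of infinite dimension. If its geometry is locally finite, then it is trivial, or projective or affine over a finite field; see \cite{CHL}.

\begin{problem}\rm
Let $\cl$ be a Jordan closure for an oligomorphic group, satisfying exchange over every finite set. Must the associated geometry be locally finite?
\end{problem}

We have made no effort to optimise the constant in Theorem~\ref{main}(ii).

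\begin{problem}\rm
Find the least $c$ such that every $n$-transitive but not $(n+1)$-transitive group which preserves a limit of Steiner systems, and preserves no Steiner system, has infinitely many orbits on $(n+c)$-tuples. We have shown that $c\leq21$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ad1} S.A. Adeleke. Semilinear tower of Steiner systems. {\em Journal of Combinatorial Theory, Series A}, 72:243--255, 1995.

\bibitem{Ad2} S.A. Adeleke. On irregular infinite Jordan groups. {\em Communications in Algebra}, 41:1514--1546, 2013.

\bibitem{AM} S.A. Adeleke and H.D. Macpherson. Classification of infinite primitive Jordan permutation groups. {\em Proceedings of the London Mathematical Society (3)}, 72:63--123, 1996.

\bibitem{AN} S.A. Adeleke and P.M. Neumann. {\em Relations related to betweenness: their structure and automorphisms}. Memoirs of the American Mathematical Society, no.~623, 1998.

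\bibitem{ABM} A.I. Almazaydeh, S. Braunfeld and H.D. Macpherson. Omega-categorical limits of betweenness relations and $D$-sets. arXiv:2410.05832, 2024.

\bibitem{AlM} A.I. Almazaydeh and H.D. Macpherson. Jordan permutation groups and limits of $D$-relations. arXiv:2009.04711, 2020.

\bibitem{BM} M. Bhattacharjee and H.D. Macpherson. Jordan groups and limits of betweenness relations. {\em Journal of Group Theory}, 9:59--94, 2006.

\bibitem{BoM} M. Bodirsky and H.D. Macpherson. Reducts of structures and maximal-closed permutation groups. {\em Journal of Symbolic Logic}, 81:1087--1114, 2016.

\bibitem{BWT} D. Bradley-Williams and J.K. Truss. On limits of betweenness relations. {\em Journal of Group Theory}, 26, 2023.

\bibitem{CHL} G. Cherlin, L. Harrington and A.H. Lachlan. $\aleph_0$-categorical, $\aleph_0$-stable structures. {\em Annals of Pure and Applied Logic}, 28:103--135, 1985.

\bibitem{Jo} K. Johnson. Constructions of semilinear towers of Steiner systems. In {\em Tits buildings and the model theory of groups} (Ed. K. Tent), London Mathematical Society Lecture Notes 291, pages 235--278, 2002.

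\bibitem{KS} I. Kaplan and P. Simon. The affine and projective groups are maximal. {\em Transactions of the American Mathematical Society}, 368:5229--5245, 2016.

\bibitem{PT} A. Pillay and P. Tanovi\'c. Generic stability, regularity, and quasiminimality. In {\em Models, logics, and higher-dimensional categories}, CRM Proceedings and Lecture Notes 53, pages 189--211, 2011.

\end{thebibliography}
\end{document}
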